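\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tTheta}{\widetilde{\Theta}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\dd}{\,\mathrm{d}}

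\title{The Query Complexity of Optimal Multi-Item Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{pricing query} offers one item to a fresh buyer at a chosen price and reveals only whether it sells. For a single item, learning a mechanism with revenue loss $\eps$ takes $\tTheta(\eps^{-3})$ queries for a general distribution and $\tTheta(\eps^{-2})$ queries for a regular or monotone-hazard-rate (MHR) distribution \cite{LSTW23soda}. For several independent values, earlier work treats restricted families such as uniform pricing \cite{CJLZ26} and item pricing \cite{TW25}.

We determine the query complexity of the \emph{optimal} mechanism, which may be an infinite menu of lotteries. For an additive buyer with a fixed number $n$ of independent items, it is $\tTheta(\eps^{-7/2})$ for $n\ge3$ general distributions and $\tTheta(\eps^{-5/2})$ for $n\ge2$ regular or MHR distributions. Thus the familiar rate $\eps^{-3}$ is unattainable for optimal mechanisms, and regularity saves a full factor of $\eps^{-1}$. Both upper bounds are polynomial in $n$ and hold for every constrained-additive buyer, including a unit-demand one. Both lower bounds hold even if the seller may try out arbitrary menus and observe whether a sale occurs.
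\end{abstract}

\section{Introduction}

A seller who experiments with prices rarely learns what a customer was willing to pay. She learns whether the customer bought. The \emph{pricing query} model \cite{LSTW23soda} measures how many of these one-bit observations are needed to come within an additive $\eps$ of the best expected revenue, when values lie in $[0,1]$. We ask this for the basic problem of multi-dimensional mechanism design, selling $n$ items to one buyer with independent values:
\begin{quote}
\emph{How many pricing queries does it take to learn a revenue-optimal multi-item mechanism?}
\end{quote}

\subsection{Previous Works: One Item, or Simple Mechanisms}

For one item, a posted price is optimal \cite{M81}. Learning it takes $\tTheta(\eps^{-3})$ queries in general and $\tTheta(\eps^{-2})$ queries under the regularity or MHR condition \cite{LSTW23soda}.\footnote{A tilde hides factors polylogarithmic in $n/\eps$.} Multiplicative guarantees are studied in \cite{JTWZ26}. Learning the distribution itself within L\'evy distance $\eps$ takes $\tTheta(\eps^{-3})$ queries in general and $\tTheta(\eps^{-5/2})$ under regularity \cite{LSTW23soda,LSTW23ec}.

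For several distributions, the known results fix a simple family of mechanisms. Chen, Jin, Lu and Zhang \cite{CJLZ26} show that learning a uniform price from trials of uniform prices takes $\tTheta(\eps^{-3})$ queries, even for two regular or three MHR distributions. Singla and Wang \cite{SW24} obtain regret $\tO(\mathrm{poly}(n)\,T^{2/3})$ for sequential posted pricing, and $\tO(\mathrm{poly}(n)\sqrt T)$ under regularity. Closest to our setting, Teng and Wang \cite{TW25} learn the best item pricing for a unit-demand buyer from $\tO(n^2\eps^{-3})$ queries. For general distributions, all of these results correspond to the rate $\eps^{-3}$.

\subsection{This Work: Unrestricted Mechanisms}

With several items, simple mechanisms can lose a constant fraction of the revenue. The optimum may need uncountably many lotteries \cite{DDT17}, and its revenue can fall when values rise \cite{HR15}. It can be learned from polynomially many \emph{samples} \cite{GW21,GHTZ21}, but to our knowledge its query complexity has not been studied.

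The standard tool for transferring a mechanism between nearby distributions is to discount all of its prices, an idea attributed to Nisan \cite{BBHM05}. This turns an estimation error of $\eps^2$ into a revenue loss of $\eps$. Combined with the L\'evy-distance learners above, it gives $\tO(\eps^{-6})$ queries for general distributions and $\tO(\eps^{-5})$ for regular ones. The available lower bounds are those for a single item. This leaves two questions:
\begin{quote}
\emph{Is the optimal mechanism harder to learn than a price? Does regularity still help?}
\end{quote}

\subsection{Our Contributions}

The answer to both questions is yes, and we find the exact exponents.

\medskip\noindent
\textbf{1. Tight Bounds for General, Regular, and MHR Distributions.}
For an additive buyer and fixed $n$, the query complexity is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
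 & general & regular or MHR\\ \hline
one item \cite{LSTW23soda} & $\tTheta(\eps^{-3})$ & $\tTheta(\eps^{-2})$\\
$n$ items, from earlier tools & $\Omega(\eps^{-3})$, $\tO(\eps^{-6})$ & $\Omega(\eps^{-2})$, $\tO(\eps^{-5})$\\
$n$ items, this work & $\tTheta(\eps^{-7/2})$ for $n\ge3$ & $\tTheta(\eps^{-5/2})$ for $n\ge2$\\
 & (Theorems~\ref{thm:gen-ub} and~\ref{thm:gen-lb}) & (Theorems~\ref{thm:reg-ub} and~\ref{thm:mhr-lb})
\end{tabular}
\end{center}
The upper bounds cover all constrained-additive buyers, while the matching lower bounds are for additive buyers. We count queries, not computation, and we do not optimize the polynomial dependence on $n$. For exactly two general items, the exponent remains between $3$ and $7/2$.

\medskip\noindent
\textbf{2. Insights behind the Upper Bounds.}
We treat the discount as one more coordinate of the buyer's type. Utility is then jointly convex in the values and the discount, and the payment is one of its partial derivatives. After a small averaging, the payment is bounded and its slope has total variation $O(1/\eps)$. Hence it suffices to estimate integrals of the CDFs over windows of length $\sqrt\eps$. Under regularity, the Cauchy--Schwarz inequality for the Hessian gives more. Any large sensitivity of the payment to the values comes with a large gain from discounting, so the revenue loss is \emph{linear} in the estimation error.

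\medskip\noindent
\textbf{3. Insights behind the Lower Bounds.}
Like \cite{CJLZ26}, we perturb a base instance in many disjoint places. The difficulty is that every menu of lotteries has to be ruled out. For the exponent $7/2$, we construct a three-item instance that has an optimal menu with a continuum of lotteries. Beside these lotteries we hide $\eps^{-1/2}$ groups of types, each of mass $\eps^{3/2}$. The seller can make any one group pay a constant more, by worsening the adjacent lotteries at a cost of order $\eps^{3/2}$. She therefore has to learn which groups are present, and each takes $\eps^{-3}$ queries to detect. For the exponent $5/2$, we hide small bumps in the continuum of lotteries found by Daskalakis, Deckelbaum and Tzamos \cite{DDT17}.

\medskip\noindent
\textbf{Organization.}
Section~\ref{sec:prelim} sets up the model. Sections~\ref{sec:gen-ub} and~\ref{sec:gen-lb} treat general distributions. Sections~\ref{sec:reg-ub} and~\ref{sec:mhr-lb} treat regular and MHR distributions.

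\section{Preliminaries}\label{sec:prelim}

\subsection{Probability and Distribution}

We identify a distribution with its left-continuous CDF $F(p)=\Prob[v<p]$. We write $Q=1-F$, and $f$ for the density where it exists.

\begin{definition}[Regular and MHR Distributions]
A distribution is \emph{regular} if its odds function $H=F/(1-F)$, with values in $[0,\infty]$, is convex on $[0,\infty)$. It is \emph{MHR} if $-\ln(1-F)$ is convex.
\end{definition}

These are the usual notions (see, e.g., \cite{E13}). For a smooth density, both $H''$ and the derivative of the virtual value $v-Q/f$ have the sign of $2f^2+f'Q$. The MHR condition reads $f^2+f'Q\ge0$. Every MHR distribution is regular.

\subsection{Multi-Item Mechanisms}

The buyer's type $\bv\in[0,1]^n$ is drawn from $\bF=F_1\otimes\dots\otimes F_n$. The feasible lotteries form a known compact convex set $\mathcal X\subseteq[0,1]^n$ containing $0$, and lottery $\bx$ is worth $\bv\cdot\bx$. We call such a buyer \emph{constrained-additive}. The cube gives an \emph{additive} buyer and the simplex gives a \emph{unit-demand} buyer. Let $k=\max_{\bx\in\mathcal X}\|\bx\|_1\le n$.

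By the taxation principle, a truthful mechanism is a \emph{menu}: a compact set $M\subseteq\mathcal X\times[0,k]$ of options $(\bx,p)$ that contains the null option $(0,0)$. The buyer maximizes $\bv\cdot\bx-p$, and the seller may break ties. We write $\Rev(M,\bF)$ for the expected payment and $\OPT(\bF)=\sup_M\Rev(M,\bF)$. The buyer's utility $u(\bv)$ is convex, and the lottery chosen at $\bv$ is a subgradient of $u$ at $\bv$.

A \emph{pricing query} $(i,p)$ returns $\one[v_i\ge p]$ for a fresh $v_i\sim F_i$, as in \cite{TW25}. Queries may be adaptive and randomized. The \emph{query complexity} of a class of instances is the least $N$ for which some algorithm makes at most $N$ queries and, on every instance in the class, outputs $M$ with
\[
\Prob\big[\Rev(M,\bF)\ge\OPT(\bF)-\eps\big]\ge\tfrac23 .
\]

\paragraph{Discounting.}
In the upper-bound proofs we assume $k=1$. The general case follows by dividing all lotteries, prices and $\eps$ by $k$. Let $M_\theta$ be the menu $M$ with every price multiplied by $1-\theta$. For a small parameter $\alpha>0$, define
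\[
U(\bv,\theta)=\max_{(\bx,p)\in M}\big(\bv\cdot\bx-(1-\theta)p\big),
\qquad
G^\theta(\bv)=\frac{U(\bv,\theta+\alpha)-U(\bv,\theta)}{\alpha}.
\]
The function $U$ is convex on $\mathbb R^{n+1}$, and all its partial derivatives lie in $[0,1]$. The function $G^\theta$ takes values in $[0,1]$ and is $(2/\alpha)$-Lipschitz in the $\ell_\infty$ norm.

\begin{claim}[Transferring Menus]\label{cla:transfer}
Let $\theta\ge0$ with $\theta+\alpha<1$. Suppose that every menu satisfies $\E_{\bF}[G^\theta]\ge\E_{\widehat\bF}[G^0]-\gamma$, and also the same inequality with $\bF$ and $\widehat\bF$ exchanged. If $M$ is $\alpha$-optimal for $\widehat\bF$, then $M_{\theta+\alpha}$ is $O(\theta+\alpha+\gamma)$-optimal for $\bF$.
\end{claim}

\begin{proof}
The undiscounted price of an option that is best at $(\bv,\theta)$ is a subgradient of $U(\bv,\cdot)$ at $\theta$. By convexity, under any distribution,
\[
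\Rev(M,\cdot)\le\E[G^0]\qquad\text{and}\qquad \E[G^\theta]\le\Rev(M_{\theta+\alpha},\cdot)+\theta+\alpha .
\]
So discounting by $\theta+\alpha$ carries any menu from either distribution to the other with loss at most $\theta+\alpha+\gamma$. Apply this once to bound $\OPT(\widehat\bF)$ from below, and once to $M$.
\end{proof}

\subsection{Information Theory}

We use Pinsker's inequality and the following consequence of data processing \cite{CT06}: for every event $\mathcal E$,
\begin{equation}\label{eq:dp}
\KL(\Prob,\Prob')\ge\Prob[\mathcal E]\ln\frac1{\Prob'[\mathcal E]}-\ln2 .
\end{equation}

\begin{claim}[Information per Query]\label{cla:kl}
Suppose that two instances differ only in the first CDF, and that these CDFs $F,F'$ lie in $[0.01,0.99]$ wherever they differ. The laws of an algorithm's transcript satisfy
\[
\KL(\Prob,\Prob')\le O(1)\cdot\E_{\Prob}\Big[\sum\nolimits_p\big(F(p)-F'(p)\big)^2\Big],
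\]
where the sum runs over the queries made to the first item.
\end{claim}

\begin{proof}
Use the chain rule and the bound $\KL(a,b)\le\frac{(a-b)^2}{b(1-b)}$ for Bernoulli distributions.
\end{proof}

\begin{remark}[Stronger Queries]
In both of our lower bounds, only $F_1$ is unknown. The proofs are therefore unchanged if the algorithm sees $v_2,\dots,v_n$ before choosing its threshold for $v_1$, since it could generate those values itself. Such queries simulate a trial of any item pricing in which the purchased set is observed. They also simulate a trial of any menu in which the seller observes whether a sale occurs.
\end{remark}

\section{\texorpdfstring{$\tO(\eps^{-7/2})$}{O(eps\^{}-7/2)} Upper Bound for General Distributions}\label{sec:gen-ub}

\begin{theorem}\label{thm:gen-ub}
For a constrained-additive buyer with $n$ general distributions, $\tO(n^3(k/\eps)^{7/2})$ non-adaptive pricing queries suffice.
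\end{theorem}

Choose $\alpha=\Theta(\eps)$ so that $\ell=\sqrt\alpha$ is the reciprocal of an integer, and cut $[0,1]$ into \emph{cells} of length $\ell$. Let $\beta=\alpha^2/n$.

\begin{lemma}[Local Integrals]\label{lem:local}
Suppose that $|\int_a^y(F_i-\widehat F_i)|\le\beta$ for every item $i$, every cell $[a,b]$ and every $y\in[a,b]$. Then $|\E_{\bF}[G^0]-\E_{\widehat\bF}[G^0]|\le5\alpha$ for every menu.
\end{lemma}

\begin{proof}
Replace the marginals one at a time. Fix all coordinates but the $i$-th, and let $g(y)$ be $G^0$ as a function of that coordinate. Then $0\le g\le1$. Also, $\alpha g$ is a difference of two convex functions with slopes in $[0,1]$, so $g'$ has total variation at most $2/\alpha$.

Replacing $F_i$ by $\widehat F_i$ changes $\E[g]$ by $\int_0^1(F_i-\widehat F_i)\,g'$. Let $V_I$ be the variation of $g'$ inside a cell $I$. The mean of $g'$ on $I$ is at most $1/\ell$ in absolute value, so $|g'|\le1/\ell+V_I$ there. Integration by parts gives $|\int_I(F_i-\widehat F_i)\,g'|\le\beta(1/\ell+2V_I)$. The sum over all cells is at most $\beta(1/\ell^2+4/\alpha)=5\alpha/n$.
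\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen-ub}]
For each item $i$ and cell $[a,b]$, query $N_0$ independent uniform prices from the cell. Record $Z=p$ if the price $p$ is rejected, and $Z=\infty$ otherwise. Then $\ell\cdot\Prob[Z\le y]=\int_a^yF_i$ for $y\in[a,b]$. By the Dvoretzky--Kiefer--Wolfowitz inequality, $N_0=O(\ell^2\beta^{-2}\log(n/\ell))$ queries estimate all these integrals within $\beta/2$, for all items and cells at once, with probability $2/3$.

Take any product distribution $\widehat\bF$ that agrees with the estimates within $\beta/2$; the true distribution is one candidate. Lemma~\ref{lem:local} and Claim~\ref{cla:transfer} with $\theta=0$ give an $O(\alpha)$-optimal menu. The number of queries is $nN_0/\ell=O(n^3\alpha^{-7/2}\log(n/\alpha))$.
\end{proof}

\section{\texorpdfstring{$\Omega(\eps^{-7/2})$}{Omega(eps\^{}-7/2)} Lower Bound for Three General Distributions}\label{sec:gen-lb}

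\begin{theorem}\label{thm:gen-lb}
For an additive buyer with $n\ge3$ general distributions, the query complexity is $\Omega(\eps^{-7/2})$.
\end{theorem}

\begin{remark}
The bound holds even when two of the three distributions are known and have three atoms each. It exceeds the $\tO(\eps^{-3})$ queries that suffice to learn all the marginals within L\'evy distance $\eps$ \cite{LSTW23soda}.
\end{remark}

Items beyond the third have value zero. We work with values in $[0,20]$ and rescale at the end. The construction uses a small constant $\eta$, a constant $\kappa$ that is small compared with $\eta$, and a parameter $\sigma\to0$ that will be $\Theta(\eps)$. Until the proof of Theorem~\ref{thm:gen-lb} itself, $C$ and $O(\cdot)$ denote bounds independent of $\eta$, $\kappa$ and $\sigma$.

\subsection{Lower Bound Construction}

\paragraph{The second and third items.}
Write the values as $(v,\,10(1+s),\,10(1+t))$ and use $\by=(v,s,t)$ as coordinates. Let $\mu=\frac12-\sigma$. The variable $s$ takes the values $0,\mu,1$ with weights $\frac14,\kappa,1$. The variable $t$ takes the same values with weights $\frac1{50},\kappa,1$.

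A pair $(s,t)$ is a \emph{row}, and its weight $\lambda_{st}$ is the product of the two weights. We compute revenue with these unnormalized weights, which rescales it by a factor between $1$ and $2$. The four \emph{corner} rows $w\in\{00,10,01,11\}$ have
\[
\lambda:=\lambda_{00}=\tfrac1{200},\qquad\lambda_{10}=\tfrac1{50},\qquad\lambda_{01}=\tfrac14,\qquad\lambda_{11}=1 .
\]
The other five rows have total weight $O(\kappa)$.

\paragraph{The first item.}
Start from the distribution with atoms at $2,5,7,8$ given by
\begin{equation}\label{eq:atoms}
Q(2)=1,\qquad Q(5)=0.365,\qquad Q(7)=0.25,\qquad Q(8)=0.2 .
\end{equation}
Let $c_w=O(\kappa)$, one for each corner, be numbers fixed below. The base distribution $F^*$ results from three small transfers of mass, all of which preserve \eqref{eq:atoms}.
\begin{itemize}
\item From the atom at $7$, move mass to $(8-\eta,8)$, with density $f=-Q'$ solving
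\begin{equation}\label{eq:ode1}
(2v-4)f(v)=3Q(v)-c_{00}/\lambda_{00}.
\end{equation}
\item From the atom at $2$, move mass to $(5-\eta,5)$, with density solving
\begin{equation}\label{eq:ode2}
(2v-2)f(v)=2Q(v)-\tfrac14Q(v+3)-c_{10}/\lambda_{10}.
\end{equation}
\item From the atom at $5$, spread mass $\lambda\sigma\eta/(16\kappa^2)$ uniformly over the \emph{window} $(6-\eta/2,6)$.
\end{itemize}
The two linear differential equations are solved from the right endpoints. They give positive densities, $0.05+O(\eta)$ and $0.085+O(\eta)$ respectively. Let $\bF^*$ be the resulting three-item instance.

\paragraph{Three kinds of types.}
Define a threshold for each row by
\[
\pi(s,t)=8-3s-t-2(s+t-1)^+,\qquad\text{so that}\quad(\pi_{00},\pi_{10},\pi_{01},\pi_{11})=(8,5,7,2).
\]
Types in the corner rows are \emph{corner types}. The types $(6-r/2,\mu,\mu)$ with $r\in(0,\eta)$ are \emph{hidden}; their weight per unit of $r$ is $\lambda\sigma/16$. All other types in the support are \emph{auxiliary}. Up to $O(\sigma)$, the thresholds of the rows $(\mu,0),(0,\mu),(\mu,\mu),(1,\mu),(\mu,1)$ are $6.5,\ 7.5,\ 6,\ 3.5,\ 4.5$. So each auxiliary type is either \emph{high}, with $v\ge\pi(s,t)+0.4$, or \emph{low}, with $v\le\pi(s,t)-0.4$.

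\paragraph{Net payments.}
Fix a menu and a best option for each $\by\in[0,\infty)\times[0,1]^2$. The chosen lottery gives the subgradient $\nabla u=(x_1,10x_2,10x_3)$, and the payment is $(v,1+s,1+t)\cdot\nabla u-u$. Define the \emph{net payment}
\[
\tilde p(\by)=\bd(\by)\cdot\nabla u(\by)-u(\by),\qquad \bd(\by)=\big(v,\ (1+s)\one[s<1],\ (1+t)\one[t<1]\big).
\]
The payment is at most $\tilde p+20\cdot\one[s=1]+20\cdot\one[t=1]$. Equality can always be arranged: sell the unallocated part of any item of value $20$ at unit price $20$, which makes the option no more attractive to any type. Thus $\OPT$ is a constant plus the largest \emph{net revenue}, and the constant does not depend on the first distribution.

\paragraph{Fixing the numbers $c_w$.}
These numbers offset the influence of the auxiliary types. Given four reals $U=(U_w)$, let $I(s,t)$ interpolate them affinely on each of the triangles $s+t\le1$ and $s+t\ge1$ of the unit square. Note that $\pi(s,t)$ interpolates $(\pi_w)$ in the same way. Put $\tau=0.01$, write $\by'=(v',s',t')=\by+\tau\bd(\by)$, and let
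\[
\hat p(s,t)=8-I(s,t)+\frac{I(s',t')-I(s,t)}{\tau},\qquad Y=U_{11}+U_{00}-U_{10}-U_{01}.
\]
Let $A(U)$ be the weighted sum of $\hat p$ over all high auxiliary types. It is affine in $U$ with coefficients $O(\kappa)$. We require that, for some constant $c_0$,
\begin{equation}\label{eq:fixed}
A(U)-\tfrac45\lambda\sigma Y=c_0+\sum\nolimits_wc_wU_w\qquad\text{for all }U .
\end{equation}
The coefficients on the left depend continuously on $(c_w)$ through $F^*$, and they lie in $[-C\kappa,C\kappa]$ whatever $F^*$ is. So Brouwer's theorem provides $(c_w)$ satisfying \eqref{eq:fixed}.

\paragraph{Hard instances.}
Split the range $[0,\eta]$ of $r$ into $K=\lfloor\eta/(2800\sqrt\sigma)\rfloor$ equal blocks. A vector $z\in\{\pm1\}^K$ selects one half of each block. Parametrize the window by $v=6-r/2$. The instance $\bF^z$ doubles the density of $F^*$ on the selected halves and sets it to zero on the other halves.

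\subsection{Lower Bound Analysis}

We first bound the net revenue of an arbitrary menu on $\bF^*$. The argument is a weighted sum of incentive constraints, in the spirit of the dual flows of Cai, Devanur and Weinberg \cite{CDW16}. For a corner $w$, let $\psi_w(v)=u(v,w)$, let $q_w(v)$ be the allocation of the first item, and let $U_w=\psi_w(8)$.

We use four \emph{edges} $e=(w'\to w)$, each with a function $h_e$. For $11\to10$ and $11\to01$, set $h_e\equiv2$. For $01\to00$, set $h_e\equiv7$. For $10\to00$, set $h_e=h$, where
\[
h(8)=7,\qquad h(v)=v-3\ \text{ on }(8-\eta,8),\qquad h(v)=5-\eta\ \text{ otherwise}.
\]
The \emph{slack} $\delta_e(v)\ge0$ is the utility that type $(h_e(v),w')$ would lose by taking the option of type $(v,w)$. Let $\xi_e(v)$ be the component of $\nabla u(v,w)$ in the direction $w'-w$. By definition,
\begin{equation}\label{eq:slack}
\xi_e(v)=\psi_{w'}(h_e(v))-\psi_w(v)-(h_e(v)-v)\,q_w(v)-\delta_e(v).
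\end{equation}
Let $\delta=\delta_{10\to00}+\delta_{01\to00}$. Finally, let $P_{00}=[8-\eta,8]$, $P_{10}=[5-\eta,5]$, $P_{01}=\{7\}$ and $P_{11}=\{2\}$.

\begin{lemma}[Corner Types]\label{lem:corner}
There is a number $B$, independent of the menu, with the following property. Define $\cL$ by
\begin{equation}\label{eq:identity}
\sum\nolimits_w\lambda_w\E_{F^*}[\tilde p(v,w)]+A(U)=B-\cL+\tfrac45\lambda\sigma Y .
\end{equation}
\begin{itemize}
\item[(a)] We have $\cL\ge\lambda\E[\delta(v)]$.
\item[(b)] Each of $\psi_w(\pi_w-0.01)$, $1-q_w(\pi_w)$ and $\delta_e(8)$ is at most $C\cL$.
\item[(c)] If $\psi_w(0)=0$, $q_w=0$ below $P_w$, and $q_w(\pi_w)=1$ for all $w$, then $\cL=\sum_{e=(w'\to w)}\lambda_w\E[\delta_e(v)]$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\tilde p(v,w)=vq_w(v)-\psi_w(v)+\sum_{e\text{ into }w}\xi_e(v)$. Substitute \eqref{eq:slack}, and use \eqref{eq:fixed} for $A(U)$.

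The nondecreasing function $q_w$ is a mixture of indicators of rays $[\pi,\infty)$ or $(\pi,\infty)$, where $\pi\in[0,\infty]$. The function $\psi_w(v)-\psi_w(0)$ is the same mixture of the functions $(v-\pi)^+$. By linearity, a closed ray in row $w$ contributes $\Phi_w(\pi)$, where
\begin{align*}
\Phi_{00}(\pi)&=\lambda_{00}\,\E\big[(3\pi-7-h(v))\one[v\ge\pi]\big]+c_{00}(8-\pi)^+,\\
\Phi_{10}(\pi)&=\lambda_{10}(2\pi-2)Q(\pi)+\lambda_{00}\,\E[(h(v)-\pi)^+]+c_{10}(8-\pi)^+,\\
\Phi_{01}(\pi)&=\lambda_{01}(2\pi-2)Q(\pi)+\lambda_{00}(7-\pi)^++c_{01}(8-\pi)^+,\\
\Phi_{11}(\pi)&=\pi Q(\pi)+(\lambda_{10}+\lambda_{01})(2-\pi)^++c_{11}(8-\pi)^+ .
\end{align*}
An open ray contributes the right limit $\Phi_w(\pi^+)$. Up to $O(\kappa)$, the four numbers $\psi_w(0)\ge0$ have coefficients
\[
-3\lambda_{00},\qquad\lambda_{00}-2\lambda_{10},\qquad\lambda_{00}-2\lambda_{01},\qquad\lambda_{10}+\lambda_{01}-1,
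\]
all of which are negative. Put $B=c_0+\sum_w\sup\Phi_w$. Then $\cL$ is a sum of nonnegative terms of three kinds: the weighted slacks $\lambda_w\E[\delta_e]$, positive multiples of the $\psi_w(0)$, and the average shortfall of each row's rays from $\sup\Phi_w$.

It remains to locate the maxima. Consider first the four-atom distribution \eqref{eq:atoms}, with $\eta=0$ and $c_w=0$. Each $\Phi_w/\lambda_w$ then has slope at least $0.2$ on each of $[0,2]$, $(2,5]$, $(5,7]$ and $(7,8]$, and takes the following values.
\[
\begin{array}{c|ccccc}
w&\pi=2&\pi=5&\pi=7&\pi=8&\pi>8\\ \hline
00&-6.4&0.695&1.85&\mathbf{2}&0\\
10&2.85&\mathbf{3.02}&3&2.8&0\\
01&2.1&2.96&\mathbf{3}&2.8&0\\
11&\mathbf{2}&1.825&1.75&1.6&0
\end{array}
\]
The actual functions are uniformly within $O(\eta)$ of these. So every $\pi\notin(\pi_w-0.01,\pi_w]$ has shortfall at least an absolute constant. On $[\pi_w-0.01,\min P_w]$, the function $Q$ is constant and $\Phi_w$ is increasing. Equations \eqref{eq:ode1} and \eqref{eq:ode2} say exactly that $\Phi_{00}$ is constant on $P_{00}$ and $\Phi_{10}$ is constant on $P_{10}$. Hence $\Phi_w$ is maximal throughout $P_w$, which gives (a) and (c).

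For (b), a ray that contains $\pi_w-0.01$ or misses $\pi_w$ has constant shortfall, so such rays have total weight at most $C\cL$. Also $\psi_w(0)\le C\cL$, and the atom at $8$ has mass $0.2$.
\end{proof}

\begin{lemma}[Auxiliary Types]\label{lem:aux}
Every auxiliary type satisfies
\begin{equation}\label{eq:floor}
u(\by)\ge v-8+I(s,t)-C\cL .
\end{equation}
Moreover, $\tilde p(\by)\le\hat p(s,t)+C\cL$ if $\by$ is high, and $\tilde p(\by)\le C\cL$ if $\by$ is low.
\end{lemma}

\begin{proof}
Since $\psi_{w'}$ is $1$-Lipschitz, \eqref{eq:slack} and Lemma~\ref{lem:corner}(b) give
\[
\xi_e(8)\ge U_{w'}-U_w-8(1-q_w(8))-\delta_e(8)\ge U_{w'}-U_w-C\cL .
\]
Let $\by$ take the option of $(8,1,0)$ if $s=1$, of $(8,0,1)$ if $t=1$, and of $(8,0,0)$ otherwise. Since $v\le8$, this proves \eqref{eq:floor}.

By convexity, $\tilde p(\by)\le(u(\by')-u(\by))/\tau-u(\by)$. Passing from $\by$ to $\by'$ increases $v-\pi(s,t)$ by at most $0.2$.

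If $\by$ is high, then $\by'$ is a convex combination of points $(v_w,w)$ with $v_w\ge\pi_w$, with the interpolation weights of $(s',t')$. At these points, $\psi_w(v_w)\le v_w-8+U_w+C\cL$ by Lemma~\ref{lem:corner}(b). Thus $u(\by')\le v'-8+I(s',t')+C\cL$, and \eqref{eq:floor} gives the bound.

If $\by$ is low, then monotonicity and convexity give $u(\by')\le\max_w\psi_w(\pi_w-0.01)\le C\cL$. The bound follows because $u(\by)\ge0$.
\end{proof}

The row $(\mu,\mu)$ lies just below the midpoint of the rows $10$ and $01$. The next proof shows that selling more to this row forces slack on the two edges into $00$.

\begin{lemma}[Revenue of the Base Instance]\label{lem:base}
On $\bF^*$, every menu has net revenue at most $B+0.77\lambda\sigma\eta$.
\end{lemma}

\begin{proof}
Let $X(\by)$ be the sum of the last two components of $\nabla u(\by)$. For $v\in(8-\eta,8]$, consider the types $\ba_v=(v,0,0)$ and $\by_v=(\frac{h(v)+7}2,\mu,\mu)$. The midpoint of $(h(v),1,0)$ and $(7,0,1)$ is $\by_v+(0,\sigma,\sigma)$. Its utility is at least $u(\by_v)+\sigma X(\by_v)$, while the option of $\ba_v$ gives it at most $u(\by_v)+\sigma X(\ba_v)$. By convexity of $u$,
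\begin{equation}\label{eq:key}
\delta(v)\ge2\sigma\big(X(\by_v)-X(\ba_v)\big).
\end{equation}

\emph{The case $v<8$.} Here $\by_v$ is the hidden type with $r=8-v$. By \eqref{eq:slack} and Lemma~\ref{lem:corner}(b),
\[
X(\ba_v)\le\psi_{10}(5)+3+\psi_{01}(7)+1\le4.02+C\cL .
\]
So $\tilde p(\by_v)\le6+\frac32X(\by_v)\le12.03+C\cL+\frac3{4\sigma}\delta(v)$. The hidden types therefore contribute at most
\[
0.752\,\lambda\sigma\eta+C\sigma\cL+\frac{3\lambda}{64}\int_{8-\eta}^8\delta(v)\dd v .
\]

\emph{The case $v=8$.} Here $\by_8=(7,\mu,\mu)$ is a high auxiliary type of weight at least $\kappa^2/25$. Let $D=\hat p(\mu,\mu)+C\cL-\tilde p(\by_8)\ge0$ be its shortfall from the bound of Lemma~\ref{lem:aux}. The definition of $\hat p$ and \eqref{eq:floor} give
\begin{align*}
\hat p(\mu,\mu)&=8-I(\mu,\mu)+(1+\mu)(2U_{11}-U_{10}-U_{01})+O(\sigma),\\
\tilde p(\by_8)&\le8-I(\mu,\mu)+(1+\mu)X(\by_8)+C\cL .
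\end{align*}
Hence $X(\by_8)\ge2U_{11}-U_{10}-U_{01}-D-O(\sigma)$. Convexity also gives $X(\ba_8)\le U_{10}+U_{01}-2U_{00}$. By \eqref{eq:key},
\begin{equation}\label{eq:top}
\delta(8)\ge4\sigma Y-2\sigma D-O(\sigma^2).
\end{equation}

Now add the three kinds of types, using \eqref{eq:identity} and Lemma~\ref{lem:aux}. The net revenue is at most
\[
B+0.752\,\lambda\sigma\eta-(1-C\kappa)\cL+\tfrac45\lambda\sigma Y-\frac{\kappa^2}{25}D+\frac{3\lambda}{64}\int_{8-\eta}^8\delta(v)\dd v .
\]
By Lemma~\ref{lem:corner}(a), $\cL\ge\frac\lambda5\delta(8)+0.049\lambda\int_{8-\eta}^8\delta$. Since $3/64<0.047$, the integral ends up with a negative coefficient. Substituting \eqref{eq:top} cancels the term in $Y$ up to $O(\kappa\sigma)$, because $|Y|\le10$. The coefficient of $D$ is negative once $\sigma$ is small. What remains is at most $B+0.752\lambda\sigma\eta+O(\kappa\sigma)$, and $\kappa$ is small compared with $\eta$.
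\end{proof}

A seller who knows $z$ needs the slack on only half of each block.

\begin{lemma}[Revenue of the Hard Instances]\label{lem:hard}
For every $z$, some menu has net revenue at least $B+0.88\lambda\sigma\eta$ on $\bF^z$.
\end{lemma}

\begin{proof}
We describe an option by the affine function of $\by$ that gives its utility. For $r\in[0,\eta]$, let
\[
L_r(\by)=(1-r)(v-8+3s+t)+e_r(1-t),\qquad e_r=\eta(1-\eta)+\tfrac12(\eta^2-r^2).
\]
Let $\zeta=4\sigma/\mu=8\sigma+O(\sigma^2)$. Let $S$ be the union of $[0,\sqrt\sigma]$ and the halves selected by $z$. The menu consists of the null option and
\begin{itemize}
\item the \emph{plain} options $L_r$, for $r$ in the closure of $[0,\eta]\setminus S$;
\item the \emph{damaged} options $L_r-\zeta t$, for all $r\in[0,\eta]$;
\item the \emph{premium} options $L_r+2(1-r)(s+t-1)$, for all $r\in[0,\eta]$.
\end{itemize}
All gradients lie in $[0,1]\times[0,10]^2$, so the lotteries are feasible. The price of an option is minus its utility at $(0,-1,-1)$. All prices are nonnegative, and premium prices are at least $18-20\eta$. To find the buyer's choices, we use
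\[
\partial_rL_r=-(v-8+3s+t)-r(1-t).
\]

\emph{Corner types.} Types with $v$ below $P_w$ take the null option. In row $00$, the others take $r=8-v$, plain if available and damaged otherwise. In row $10$, they take the premium option with $r=(5-v)^+$. In rows $01$ and $11$, they take the premium option with $r=0$. All slacks are zero, except that $\delta_{01\to00}(v)=\zeta$ when $(v,0,0)$ takes a damaged option. By Lemma~\ref{lem:corner}(c),
\[
\cL\le\lambda\zeta\big(0.2+0.051(\eta/2+\sqrt\sigma)\big).
\]
Also $(U_{00},U_{10},U_{01},U_{11})=(e_0,\,3+e_0,\,1,\,6)$. Thus $Y=2$ and $v-8+I(s,t)=L_0+2(s+t-1)^+$.

\emph{Auxiliary types.} Low types take the null option. For a high type, the best plain or premium utility at parameter $r$ falls with $r$ at rate at least $0.4$, and plain options exist only for $r\ge\sqrt\sigma$. Since $\zeta=o(\sqrt\sigma)$, high types take $r=0$. The option is damaged in rows $(\mu,0)$ and $(0,\mu)$, and premium in the other three rows. In row $(\mu,\mu)$ this uses $\zeta\mu=4\sigma$, which makes each premium option at least as good as the corresponding damaged one. In all five rows, $\tilde p=\hat p+O(\sigma)$.

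In every row but $(\mu,\mu)$, the choice is constant across the window. So corner and auxiliary types contribute the same under $\bF^z$ as under $\bF^*$. By \eqref{eq:identity}, this is at least
\[
B-\cL+\tfrac85\lambda\sigma-O(\kappa\sigma)\ \ge\ B-0.21\lambda\sigma\eta .
\]

\emph{Hidden types.} Consider $\by=(6-r/2,\mu,\mu)$, where $r$ lies in a selected half at distance at least $7\sqrt\sigma$ from its ends. Such types carry at least $99\%$ of the hidden weight. The function $r'\mapsto L_{r'}(\by)$ is a quadratic with second derivative at most $-\frac12$, and it is maximal at some $r^*=r+O(\sigma)$. Every plain option has $|r'-r^*|\ge6\sqrt\sigma$, so it gives at most $L_{r^*}(\by)-9\sigma$. The premium option at $r^*$ gives at least $L_{r^*}(\by)-4\sigma$. This is positive, because $L_{r^*}(\by)\ge L_\eta(\by)\ge3\sqrt\sigma$. So $\by$ takes a premium option.

The hidden types thus contribute at least $0.99\cdot17.9\cdot\lambda\sigma\eta/16\ge1.1\lambda\sigma\eta$, and the lemma follows.
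\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen-lb}]
From now on, $\eta$ and $\kappa$ are fixed and constants may depend on them. Return to normalized weights and to values in $[0,1]$. By Lemmas~\ref{lem:base} and~\ref{lem:hard}, there is a constant $c>0$ such that, with $\eps=c\sigma$,
\[
\OPT(\bF^z)\ge\OPT(\bF^*)+2\eps\qquad\text{for all }z .
\]

Fix any menu $M$. Each block has mass $O(\sigma/K)$ and payments are bounded. Hence
\[
\Rev(M,\bF^z)=\Rev(M,\bF^*)+\sum\nolimits_jz_jb_j,\qquad|b_j|=O(\sigma/K).
\]
If $M$ is $\eps$-optimal for $\bF^z$, then $\sum_jz_jb_j\ge\eps$. By Hoeffding's inequality, this holds for at most an $e^{-\Omega(K)}$ fraction of all $z$.

Draw $z$ uniformly and consider a successful algorithm with $N$ queries. Let $\Prob$ be the joint law of $z$ and the transcript on $\bF^z$. Let $\Prob'$ be the joint law of $z$ and the transcript on $\bF^*$. The event that the output is $\eps$-optimal for $\bF^z$ has probability at least $2/3$ under $\Prob$, and at most $e^{-\Omega(K)}$ under $\Prob'$. By \eqref{eq:dp}, $\KL(\Prob,\Prob')=\Omega(K)$.

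On the other hand, the CDFs differ only in the window, where they are close to $0.75$, and they differ by $O(\sigma/K)$. Claim~\ref{cla:kl} gives $\KL(\Prob,\Prob')=O(N\sigma^2/K^2)$. Since $K=\Theta(\sigma^{-1/2})$, we conclude that $N=\Omega(K^3/\sigma^2)=\Omega(\eps^{-7/2})$.
\end{proof}

\section{\texorpdfstring{$\tO(\eps^{-5/2})$}{O(eps\^{}-5/2)} Upper Bound for Regular Distributions}\label{sec:reg-ub}

\begin{theorem}\label{thm:reg-ub}
For a constrained-additive buyer with $n$ regular distributions, $\tO(n^{7/2}(k/\eps)^{5/2})$ pricing queries suffice.
\end{theorem}

\begin{remark}
This is below the $\Omega(\eps^{-3})$ bound of \cite{CJLZ26} for a uniform price on two regular distributions. Their queries see only the maximum of the values, which need not be regular. Once items can be queried separately, even the optimal menu is learned faster than that.
\end{remark}

The instance of Section~\ref{sec:gen-lb} has a region of very low density with constant mass on both sides. Regularity forbids this. We first show that revenue is stable in the absence of such regions, and then learn the distributions to the required accuracy.

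\subsection{Revenue Stability}

Let $\alpha=\Theta(\eps)$ and $a=\alpha/n$.

\begin{lemma}[Linear Stability]\label{lem:stable}
Let $\bP$ and $\widehat\bP$ be product distributions on $[0,1]^n$ whose marginals have densities $p_i$ and $\hat p_i$. Suppose that their CDFs satisfy $|P_i-\widehat P_i|\le4a\sqrt{\min(p_i,\hat p_i)}$ almost everywhere. Then every menu satisfies $\E_{\bP}[G^{2\alpha}]\ge\E_{\widehat\bP}[G^0]-2\alpha$.
\end{lemma}

\begin{proof}
Convolution with a smooth kernel preserves the convexity of $U$ and the bounds on its derivatives, and approximates $U$ uniformly. So we may assume that $U$ is smooth.

For $t\in[0,1]$, let $\bP^t$ be the product distribution with densities $p_i^t=(1-t)\hat p_i+tp_i$. Put $W(t,\theta)=\E_{\bP^t}[\partial_\theta U(\bv,\theta)]$. Integration by parts gives
\[
\partial_tW=\sum_i\E_{\bv_{-i}\sim\bP^t_{-i}}\int_0^1(\widehat P_i-P_i)\,\partial_i\partial_\theta U\dd v_i .
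\]
The Hessian of $U$ is positive semidefinite, so $|\partial_i\partial_\theta U|\le\sqrt{\partial_i^2U\cdot\partial_\theta^2U}$. The absolute value of the integrand is therefore at most
\[
4a\sqrt{p_i^t\,\partial_\theta^2U\cdot\partial_i^2U}\ \le\ 2a\big(p_i^t\,\partial_\theta^2U+\partial_i^2U\big).
\]
Since $\int_0^1\partial_i^2U\dd v_i\le1$, we obtain $|\partial_tW|\le2\alpha(\partial_\theta W+1)$. Hence $W(t,\theta+2\alpha t)+2\alpha t$ is nondecreasing in $t$. Compare $t=0$ with $t=1$, and average over $\theta\in[0,\alpha]$.
\end{proof}

\subsection{Learning the Distributions}

Let $\beta\in(a^2/2,a^2]$ be a power of $\frac12$, and call its multiples in $[0,1]$ \emph{grid points}. Write $\phi_F=\arcsin\sqrt F$. The next lemma is a variance-sensitive form of the L\'evy-distance result of \cite{LSTW23ec}. Its proof uses the classical bisection method for approximating convex functions (see \cite{R92}).

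\begin{lemma}[Learning a Regular CDF]\label{lem:learn}
Let $F$ be regular. With $\tO(a^{-5/2})$ queries, and with probability at least $1-\frac1{3n}$, one can find a regular $\widehat F$ such that $|\phi_F-\phi_{\widehat F}|\le a$ at all grid points.
\end{lemma}

\begin{proof}
Let $\rho$ be a small constant times $a$. Bernoulli distributions satisfy $\KL(p,q)\ge(\arcsin\sqrt p-\arcsin\sqrt q)^2$. So, by the Chernoff bound, $O(\rho^{-2}\log(n/\rho))$ queries \emph{measure} $\phi_F$ at a grid point within $\rho$, with a failure probability that allows a union bound over the grid. Assume that all measurements are accurate. Call a regular CDF \emph{consistent} with a measurement if it agrees with it within $\rho$.

To process a dyadic interval $[l,r]$, measure its endpoints and its midpoint $m$. Stop if $r-l=2\beta$. Also stop if any two regular CDFs consistent with these three measurements have $\phi$-values within $a$ throughout $[l,r]$. Otherwise, process both halves. Start from $[0,1]$, and output any regular CDF consistent with all measurements. This CDF has the required accuracy.

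There are $O(\log\frac1\rho)$ levels. It suffices to show that $O(\rho^{-1/2}\log\frac1\rho)$ intervals are split at each level. Recall that $H=F/(1-F)=\tan^2\phi_F$ is convex and nondecreasing. Let $b$ be a large constant times $\rho^2$. The algorithm stops in each of the following two cases.

\emph{Case 1: $H(r)\le b$ or $H(l)\ge1/b$.} By monotonicity, all consistent CDFs have $\phi$-values within $O(\rho)$ of $0$ throughout the interval, or all have them within $O(\rho)$ of $\pi/2$.

\emph{Case 2: Case 1 fails, $H(r)\le2H(l)$, and $g:=\frac{H(l)+H(r)}2-H(m)\le\rho H(l)$.} Let $\omega=\sqrt{F(l)(1-F(l))}$, which is at least a large constant times $\rho$. The derivative of $\ln\tan^2\phi$ is $2/(\sin\phi\cos\phi)$, and this is $\Theta(1/\omega)$ on the relevant range. So the odds function of any consistent CDF is within $O(\rho H(l)/\omega)$ of $H$ at $l$, $m$ and $r$. A convex function differs from its chord by at most twice the difference at the midpoint. Hence the same bound holds on all of $[l,r]$, and the $\phi$-values differ by $O(\rho)$.

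Now count the split intervals of one level, none of which is in Case 1. Since $H$ is monotone, $O(\rho^{-1/2}\log\frac1\rho)$ of them have $H(r)>(1+\sqrt\rho)H(l)$. The others have $g>\rho H(l)$. For these, the increments $d_1=H(m)-H(l)$ and $d_2=H(r)-H(m)$ satisfy
\[
d_2-d_1=2g>2\rho H(l)\ge2\sqrt\rho\,d_2,\qquad\rho^3\le d_2\le\rho^{-2}.
\]
By convexity, the increments are nondecreasing from left to right along the level. So there are only $O(\rho^{-1/2}\log\frac1\rho)$ such intervals as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg-ub}]
Apply Lemma~\ref{lem:learn} to each item, using $\tO(n\,a^{-5/2})$ queries in total. Taylor's theorem for $\sin^2$ shows that, at grid points,
\begin{equation}\label{eq:variance}
(F_i-\widehat F_i)^2\le8a^2\big(F_i(1-F_i)+a\big),
\end{equation}
and the same holds with $F_i$ and $\widehat F_i$ exchanged.

Define $P_i$ as follows. With probability $a$, draw a uniform value from $[0,1]$. Otherwise, draw from $F_i$ and move the value to a uniform point of its grid cell $[y,y')$. The last cell is closed, so from here on we read both $F_i(1)$ and $\widehat F_i(1)$ as $1$. Define $\widehat P_i$ from $\widehat F_i$ in the same way. Passing from $\bF$ to $\bP$ changes any $\E[G^\theta]$ by at most $na+2\beta/\alpha\le3\alpha$, and likewise for $\widehat\bF$.

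Since $H$ is convex and $H(0)=0$, we have $H(y)\le(1-\beta)H(y')$. When $F_i(y')<1$, this gives
\[
F_i(y')-F_i(y)=\big(H(y')-H(y)\big)\big(1-F_i(y)\big)\big(1-F_i(y')\big)\ \ge\ \beta\,F_i(y')\big(1-F_i(y)\big).
\]
When $F_i(y')=1$, the resulting inequality is trivial. So on each cell, $p_i\ge\frac12(F_i(1-F_i)+a)$, with the right side evaluated at either endpoint. The same holds for $\hat p_i$.

The difference $P_i-\widehat P_i$ is $1-a$ times the linear interpolation of $F_i-\widehat F_i$. By \eqref{eq:variance}, the hypothesis of Lemma~\ref{lem:stable} holds, and it is symmetric in $\bP$ and $\widehat\bP$. Claim~\ref{cla:transfer} now applies with $\theta=2\alpha$ and $\gamma=8\alpha$.
\end{proof}

\section{\texorpdfstring{$\Omega(\eps^{-5/2})$}{Omega(eps\^{}-5/2)} Lower Bound for Two MHR Distributions}\label{sec:mhr-lb}

\begin{theorem}\label{thm:mhr-lb}
For an additive buyer with $n\ge2$ MHR distributions, the query complexity is $\Omega(\eps^{-5/2})$.
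\end{theorem}

\begin{remark}
Perturbations of height $\eps$ and width $\sqrt\eps$ also underlie the $\Omega(\eps^{-5/2})$ bounds in \cite{LSTW23soda,CJLZ26}. Here we must show that no menu can exploit them without locating them. For this we use a quantitative form of the optimality certificate of \cite{DDT17}, an idea that Gonczarowski \cite{G18} applied to the same base instance to bound menu sizes.
\end{remark}

\subsection{Lower Bound Construction}

Items beyond the second have value zero. In this section, $(x,y)$ denotes the buyer's type. In the base instance $\bF^*$, both values have density $f(x)=2(1-x)$. Integration by parts shows that a menu with utility $u$ earns $\iint u\varrho$, where $\varrho(x,y)=-4(3-4x-4y+5xy)$. Let
\[
s(x)=\frac{2-3x}{4-5x}.
\]

\begin{claim}[Two Beta$(1,2)$ Items \cite{DDT17}]\label{cla:ddt}
There are constants $x_c\approx0.0618$ and $P\approx0.5535$ for which the following holds. Let $\mathcal A=\{x\le x_c,\ y\ge s(x)\}$, let $\mathcal B$ be its mirror image, let $\mathcal W=\{x,y>x_c,\ x+y\ge P\}$, and let $\mathcal Z$ be the rest of the square. An optimal menu has utility $u^*$ equal to $y-s(x)$ on $\mathcal A$, to $x-s(y)$ on $\mathcal B$, to $x+y-P$ on $\mathcal W$, and to $0$ on $\mathcal Z$. Moreover, $\iint_{\mathcal W}g\varrho\ge0$ for every nondecreasing concave function $g$.
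\end{claim}

Cut $[0.02,0.04]$ into $K$ \emph{groups} $J_1,\dots,J_K$ of length $d\to0$. Cut the middle half of each group $J_j$ into $m=\lfloor1/(2C_1d)\rfloor$ equal \emph{blocks} $I_{j,1},\dots,I_{j,m}$, where $C_1$ is a large constant. The block length $\ell$ satisfies $C_1d^2\le\ell\le2C_1d^2$.

Fix a smooth function $\chi\ge0$, supported in $(-\frac12,\frac12)$, which is a positive constant on $[-\frac14,\frac14]$ and satisfies $|\chi''|\le1$. For $z\in\{1,\dots,m\}^K$, let $x_j$ be the center of $I_{j,z_j}$. The instance $\bF^z$ adds
\[
\Delta(x)=-\ell^2\sum\nolimits_j\chi\big((x-x_j)/\ell\big)
\]
to the first CDF. The result is MHR, because on the modified blocks
\[
f^2+f'Q\ge4(1-x)^2-3(1-x)^2-O(\ell)>0 .
\]
If $R(x)$ is a menu's expected payment given the first value $x$, then
\begin{equation}\label{eq:shift}
\Rev(M,\bF^z)=\Rev(M,\bF^*)+\int R\,\Delta' .
\end{equation}

\subsection{Lower Bound Analysis}

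A direct computation gives
\[
T(x,y):=\int_y^1\varrho(x,y')\dd y'=2(4-5x)(1-y)(y-s(x)).
\]
For $x\le x_c$, define the loss of a menu on the vertical line through $x$ by
\begin{equation}\label{eq:line}
\Lambda(x):=\int_0^1(u^*-u)\varrho\dd y=u(x,0)\,|T(x,0)|+\int_0^1\big|\partial_yu-\one[y>s(x)]\big|\,|T|\dd y .
\end{equation}
The second equality is integration by parts, together with $0\le\partial_yu\le1$.

\begin{lemma}[Revenue of the Hard Instances]\label{lem:kinks}
If $C_1$ is large enough, there is a constant $c_1>0$ such that $\OPT(\bF^z)\ge\OPT(\bF^*)+2c_1\ell^2$ for all $z$.
\end{lemma}

\begin{proof}
On each interval $[x_j-d/4,\,x_j+d/4]$, replace the concave function $s$ by the minimum of its tangents at the two endpoints. Call the result $\tilde s$. Replacing $u^*$ by $(y-\tilde s(x))^+$ over these intervals gives a convex function with gradient in $[0,1]^2$, hence a menu. We have $0\le\tilde s-s=O(d^2)$. By \eqref{eq:line}, this menu loses $O(d^4)$ on $\bF^*$.

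Since $s$ is smooth and $s''$ is bounded away from $0$, the function $\tilde s$ has a kink of size $\Theta(d)$ at a point $x_j+O(d^2)$. For large $C_1$, this point is within $\ell/4$ of $x_j$. The function $R=(\tilde s-x\tilde s')(1-\tilde s)^2$ jumps up by $\Omega(d)$ at the kink and has a bounded derivative elsewhere. Therefore
\[
\int R\,\Delta'=-\int\Delta\dd R\ \ge\ K\ell^2\big(\Omega(d)-O(\ell)\big)=\Omega(\ell^2),
\]
with a constant independent of $C_1$. Since $d^4\le\ell^2/C_1^2$, the lemma follows from \eqref{eq:shift}.
\end{proof}

Fix such $C_1$ and $c_1$, and put $\eps=c_1\ell^2$.

\begin{lemma}[From Menus to Locations]\label{lem:lists}
There is a constant $c_2>0$ for which the following holds. Every menu $M$ determines lists $L_1,\dots,L_K\subseteq\{1,\dots,m\}$, each of size at most $4/c_1$. Whenever $M$ is $\eps$-optimal for $\bF^z$, we have $z_j\in L_j$ for at least $c_2K$ groups.
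\end{lemma}

\begin{proof}
Let $\cL=\OPT(\bF^*)-\Rev(M,\bF^*)=\iint(u^*-u)\varrho$. The integrand is nonnegative on $\mathcal Z$, where $\varrho\le0$. Its integral over each vertical line of $\mathcal A$ is $\int_{s(x)}^1(1-\partial_yu)\,T\dd y\ge0$, and similarly for the horizontal lines of $\mathcal B$. Its integral over $\mathcal W$ is nonnegative by Claim~\ref{cla:ddt}, applied to $g=x+y-P-u$. Consequently,
\[
\int_{0.01}^{0.05}\Lambda(x)\dd x\le\cL .
\]

Let $\bar u(x)=\E_y[u]$ and $V(x)=\E_y[y\,\partial_yu-u]$, so that $R=x\bar u'+V$ almost everywhere. Let $\bar u^*$ and $V^*$ be the corresponding functions for $u^*$; they are smooth on $[0.01,0.05]$. On this interval,
\begin{equation}\label{eq:close}
|\bar u-\bar u^*|+|V-V^*|=O\Big(u(x,0)+\int_0^1(1-y)\big|\partial_yu-\one[y>s(x)]\big|\dd y\Big)=O\big(\sqrt{\Lambda(x)}\big).
\end{equation}
For the last step, split the integral according to whether $|y-s(x)|\le\sqrt{\Lambda(x)}$, and use \eqref{eq:line} and $\Lambda=O(1)$.

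The function $\bar u$ is convex with slopes in $[0,1]$, so $\nu=\bar u''$ is a measure of mass at most $1$. The support of $\Delta$ has length at most $K\ell=o(1)$, and $|\Delta|\le\ell^2$ and $|\Delta'|\le\ell$. Integration by parts and the Cauchy--Schwarz inequality give, respectively,
\begin{gather*}
\int(x\bar u'+V^*)\Delta'\le\ell^2\sum\nolimits_j\nu(I_{j,z_j})+o(\ell^2),\\
\int(V-V^*)\Delta'\le O\big(\ell\sqrt{K\ell\cL}\big)\le\cL/2+o(\ell^2).
\end{gather*}
If $M$ is $\eps$-optimal for $\bF^z$, then \eqref{eq:shift} and Lemma~\ref{lem:kinks} imply
\[
c_1\ell^2\le-\cL/2+\ell^2\sum\nolimits_j\nu(I_{j,z_j})+o(\ell^2).
\]
Hence $\cL=O(\ell^2)=O(d^4)$ and $\sum_j\nu(I_{j,z_j})\ge c_1/2$.

Next we show that $\nu$ is spread over many groups. For every $x\in J_j$, convexity gives
\[
d\cdot\nu(J_j)\le\bar u(x+2d)-2\bar u(x)+\bar u(x-2d).
\]
For $\bar u^*$, this second difference is $O(d^2)$. Apply \eqref{eq:close}, square, average over $x\in J_j$, and sum over $j$. The result is
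\[
\sum\nolimits_j\nu(J_j)^2=O(d+\cL/d^3)=O(1/K).
\]

Let $L_j=\{i:\nu(I_{j,i})>\frac{c_1}4\nu(J_j)\}$, which has at most $4/c_1$ elements. The groups with $z_j\notin L_j$ contribute at most $c_1/4$ to $\sum_j\nu(I_{j,z_j})$. So the groups with $z_j\in L_j$ have total $\nu$-mass at least $c_1/4$. By the Cauchy--Schwarz inequality, there are $\Omega(K)$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mhr-lb}]
Draw $z$ uniformly and run a successful algorithm with $N$ queries on $\bF^z$. Call group $j$ a \emph{hit} if $z_j\in L_j$ for the output menu. By Lemma~\ref{lem:lists}, the expected number of hits is at least $\frac23c_2K$.

Let $N_0=\lfloor c_3m/\ell^4\rfloor$ for a small constant $c_3>0$. At most $N/N_0$ groups receive more than $N_0$ queries. To bound the other hits, fix $j$ and all other coordinates of $z$. Modify the algorithm so that it aborts before making more than $N_0$ queries in $J_j$. Let $\Prob_i$ be the law of its transcript when $z_j=i$, and $\Prob_0$ the law when group $j$ is left unperturbed. Let $\mathcal E_i$ be the event that it does not abort and $i\in L_j$.

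The blocks are disjoint, so Claim~\ref{cla:kl} gives $\sum_i\KL(\Prob_0,\Prob_i)=O(N_0\ell^4)$. By the inequalities of Pinsker and Jensen,
\[
\frac1m\sum_i\Prob_i[\mathcal E_i]\ \le\ \frac1m\sum_i\Prob_0[\mathcal E_i]+O\big(\sqrt{N_0\ell^4/m}\big)\ \le\ \frac4{c_1m}+O(\sqrt{c_3})\ \le\ \frac{c_2}3 .
\]
Summing over the groups gives $\frac23c_2K\le\frac13c_2K+N/N_0$. Since $Km=\Theta(1/\ell)$, we conclude that $N=\Omega(Km/\ell^4)=\Omega(\ell^{-5})=\Omega(\eps^{-5/2})$.
\end{proof}

\begin{thebibliography}{LSTW23b}

\bibitem[BBHM05]{BBHM05}
M.-F. Balcan, A. Blum, J. D. Hartline, and Y. Mansour. Mechanism design via machine learning. \emph{FOCS}, 2005.

\bibitem[CDW16]{CDW16}
Y. Cai, N. R. Devanur, and S. M. Weinberg. A duality based unified approach to Bayesian mechanism design. \emph{STOC}, 2016.

\bibitem[CJLZ26]{CJLZ26}
H. Chen, Y. Jin, P. Lu, and C. Zhang. The query complexity of uniform pricing. \emph{WWW}, 2026.

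\bibitem[CT06]{CT06}
T. M. Cover and J. A. Thomas. \emph{Elements of Information Theory}. Second edition, Wiley, 2006.

\bibitem[DDT17]{DDT17}
C. Daskalakis, A. Deckelbaum, and C. Tzamos. Strong duality for a multiple-good monopolist. \emph{Econometrica}, 85(3), 2017.

\bibitem[Ewe13]{E13}
C. Ewerhart. Regular type distributions in mechanism design and $\rho$-concavity. \emph{Economic Theory}, 53, 2013.

\bibitem[GHTZ21]{GHTZ21}
C. Guo, Z. Huang, Z. G. Tang, and X. Zhang. Generalizing complex hypotheses on product distributions: Auctions, prophet inequalities, and Pandora's problem. \emph{COLT}, 2021.

\bibitem[Gon18]{G18}
Y. A. Gonczarowski. Bounding the menu-size of approximately optimal auctions via optimal-transport duality. \emph{STOC}, 2018.

\bibitem[GW21]{GW21}
Y. A. Gonczarowski and S. M. Weinberg. The sample complexity of up-to-$\eps$ multi-dimensional revenue maximization. \emph{Journal of the ACM}, 68(3), 2021.

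\bibitem[HR15]{HR15}
S. Hart and P. J. Reny. Maximal revenue with multiple goods: Nonmonotonicity and other observations. \emph{Theoretical Economics}, 10(3), 2015.

\bibitem[JTWZ26]{JTWZ26}
Y. Jin, W. Tang, Y. Wang, and M. Zhang. Query-sample tradeoffs for revenue maximization. arXiv:2611.31982, 2026.

\bibitem[LSTW23a]{LSTW23ec}
R. Paes Leme, B. Sivan, Y. Teng, and P. Worah. Description complexity of regular distributions. \emph{EC}, 2023.

\bibitem[LSTW23b]{LSTW23soda}
R. Paes Leme, B. Sivan, Y. Teng, and P. Worah. Pricing query complexity of revenue maximization. \emph{SODA}, 2023.

\bibitem[Mye81]{M81}
R. B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1), 1981.

\bibitem[Rot92]{R92}
G. Rote. The convergence rate of the sandwich algorithm for approximating convex functions. \emph{Computing}, 48, 1992.

\bibitem[SW24]{SW24}
S. Singla and Y. Wang. Bandit sequential posted pricing via half-concavity. \emph{EC}, 2024.

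\bibitem[TW25]{TW25}
Y. Teng and Y. Wang. Learning optimal posted prices for a unit-demand buyer. arXiv:2506.02284, 2025.

\end{thebibliography}

\end{document}
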